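\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[A short proof of the $5/4$ theorem]{A short proof of the $5/4$ theorem for pinned distances in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guth, Iosevich, Ou and Wang showed that a compact planar set of Hausdorff dimension above $5/4$ has a pinned distance set of positive length. We give a short proof that uses nothing deeper than Frostman's lemma, Plancherel's theorem and stationary phase.
\end{abstract}

\maketitle

\section{Introduction}

The distance set of $E\subset\RR^2$, and its pinned version at a point $x$, are
$$\Delta(E)=\{|y-y'|: y,y'\in E\},\qquad \Delta_x(E)=\{|x-y|:y\in E\}.$$
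Falconer \cite{F} showed that $\Delta(E)$ has positive Lebesgue measure when $E$ is compact and $\dim_H E>3/2$. The conjecture named after him says that $\dim_H E>1$ is enough. Wolff \cite{W}, working with an integral introduced by Mattila \cite{M}, lowered $3/2$ to $4/3$. For pinned distances, the exponent $3/2$ is due to Peres and Schlag \cite{PS} and the exponent $4/3$ to Liu \cite{L19}. This note gives a new proof of the next result in this line.

\begin{theorem}[Guth, Iosevich, Ou and Wang \cite{GIOW}]\label{main}
Let $E\subset\RR^2$ be compact, with $\dim_H E>5/4$. Then $|\Delta_x(E)|>0$ for some $x\in E$. In particular $|\Delta(E)|>0$.
\end{theorem}

The original proof rests on Orponen's radial projection theorem \cite{O} and on a refinement of the Bourgain--Demeter decoupling theorem \cite{BD}. Gan, Liu and Wu \cite{GLW} recently found a proof without decoupling, building on Liu's work on regular sets \cite{L26}. They split the measure into uniform pieces, describe each piece by a branching function, and select a sequence of scales by a structure lemma for Lipschitz functions. They then combine $L^2$ ball inflation along this sequence with a new weighted $L^2$ estimate for Katz--Tao sets. Their method also improves on $5/4$ when the packing dimension of $E$ is less than $2$, which we do not attempt.

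In another direction, OpenAI \cite{OAI} has released a proof of Falconer's conjecture; see \cite{ILLLR, BIY} for other accounts. That argument is a much longer recursion on scales, and its conclusion concerns $\Delta(E)$ rather than $\Delta_x(E)$.

Our proof is closest to \cite{GLW}. The new point is that \emph{two} ball inflations and the classical bound $|J_0(s)|\lesssim s^{-1/2}$ already give $5/4$, provided that each pin chooses its own two scales by a stopping rule (Lemma \ref{scales}). As a result we need no uniformization, no branching functions, no induction on scales and no restriction theorem. We also dispense with wave packets, and a few lines of Plancherel take the place of the radial projection theorem.

\subsection{Other norms}

The same proof gives the extension of Theorem \ref{main} to curved norms.

\begin{theorem}[\cite{GIOW}]\label{mainK}
Let $\|\cdot\|_K$ be a norm on $\RR^2$ whose unit circle is $C^\infty$ and has nowhere vanishing curvature. If $E\subset\RR^2$ is compact and $\dim_H E>5/4$, then $|\{\|x-y\|_K:y\in E\}|>0$ for some $x\in E$.
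\end{theorem}

\subsection{The main obstacle}

This subsection is motivation only. Let $\mu$ be a measure with $\mu(B(x,s))\lesssim s^{5/4}$, and write $e_\theta=(\cos\theta,\sin\theta)$. By Liu's method \cite{L19}, Theorem \ref{main} would follow if
\begin{equation}\label{wish}
\int\Big|\int e^{iRx\cdot e_\theta}g(\theta)\,d\theta\Big|^2d\mu(x)\lesssim R^{-3/4}\|g\|_2^2 .
\end{equation}
The train track examples in \cite{GIOW} show that this is false. The remedy found there is that each pin $x$ may discard a small set of directions $\theta$.

To see how \eqref{wish} might hold after that, let $D(s)=\mu(B(x,s))/s$ be the linear density of $\mu$ at a typical pin. If $\mu$ is restricted to one square of side at most $R^{-1/2}$, the decay of $J_0$ gives \eqref{wish} with constant
$$R^{-3/4}\lambda,\qquad\text{where}\quad \lambda=R^{1/4}\max_{R^{-1}\le s\le R^{-1/2}}s^{1/2}D(s).$$
Ball inflation passes from squares of side $w$ to squares of side $l$, as long as $l\lesssim Rw^2$. It discards a few directions and costs a factor $\max_{w\le s\le l}D(s)/D(w)$. So we need to reach the unit square at a total cost of $1/\lambda$.

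A single inflation from $R^{-1/2}$ to $1$ does this if $D(R^{-1/2})\ge\lambda$. The obstacle is that $D$ may dip below $\lambda$ at that scale. For example, let $\mu$ be spread evenly over $R$ discs of radius $R^{-4/5}$ centered on an $R^{-1/2}$-grid. Then $\lambda\sim R^{-7/20}$, while $D(R^{-1/2})\sim R^{-1/2}$.

We simply step over the dip. Let $w\le R^{-1/2}\le l$ be the nearest scales on either side at which $D$ is back up to $\lambda$. Inflating from $w$ to $l$ costs nothing, and inflating from $l$ to $1$ costs $1/\lambda$. The exponent $5/4$ is what guarantees that $l\lesssim Rw^2$.

\smallskip
Apart from this choice of scales, the ideas below come from earlier work. The splitting into a bad part estimated in $L^1$ and a good part estimated in $L^2$ is from \cite{GIOW}. Our use of Plancherel in the distance variable is Liu's identity \cite{L19}, in the approximate form given in \cite[Section 7]{GIOW}. Discarding directions at several scales, and ball inflation in the range $l\lesssim Rw^2$, are from \cite{L26, GLW}. Smooth angular cutoffs attached to squares are used in \cite{OAI, ILLLR, BIY}, and the proof of Lemma \ref{inflate} parallels an argument in \cite{ILLLR}. Adapting the scales to the measure goes back to Keleti and Shmerkin \cite{KS}. The estimate inside a small square is Mattila's \cite{M}.

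Section \ref{sec:setup} reduces Theorem \ref{main} to two propositions. The first is proved in Section \ref{sec:bad}. Section \ref{sec:inflate} contains the ball inflation lemma, and Section \ref{sec:good} uses it to prove the second. Section \ref{sec:norms} treats other norms.

\section{Setup and the two main estimates}\label{sec:setup}

After scaling and translating, $E\subset Q_0=[0,1)^2$. Fix $\alpha$ with $5/4<\alpha<\dim_H E$, and put
$$\delta=\frac{\alpha-5/4}{41}.$$
By Frostman's lemma, $E$ carries a probability measure $\nu$ with $\nu(B(x,s))\lesssim s^\alpha$ for all balls. Let $\mu$ be the sum of $\nu$ and Lebesgue measure on $Q_0$. Then
\begin{equation}\label{frostman}
\mu(B(x,s))\lesssim s^\alpha,\qquad\text{and}\qquad \mu(Q)\ge |Q|\ \text{ for every square }Q\subset Q_0 .
\end{equation}
With $\hat\mu(\xi)=\int e^{-iy\cdot\xi}d\mu(y)$, comparison with a Gaussian gives
\begin{equation}\label{energy}
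\int_{|\xi|\le M}|\hat\mu|^2\lesssim M^2\iint e^{-M^2|x-y|^2}d\mu(x)\,d\mu(y)\lesssim M^{2-\alpha}\qquad(M>0).
\end{equation}

Fix a smooth even $\chi:\RR\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\psi(r)=\chi(r)-\chi(4r)$. Define Schwartz functions $\mu_R$ by
$$\hat\mu_1(\xi)=\chi(|\xi|)\hat\mu(\xi),\qquad \hat\mu_R(\xi)=\psi(|\xi|/R)\hat\mu(\xi)\quad(R=4,4^2,4^3,\dots).$$
Then $\mu=\sum_R\mu_R$ in the sense of weak convergence. We study one $R\ge4$ at a time. Implicit constants may depend on $\mu$, $\alpha$ and $\chi$, but not on $R$ or on any point, square or scale.

Angles lie in $\TT=\RR/2\pi\ZZ$, and $e_\theta^\perp=(-\sin\theta,\cos\theta)$. We have $\int e^{iz\cdot e_\theta}d\theta=2\pi J_0(|z|)$, where $|J_0|\le 1$ and, for all $s>0$,
\begin{equation}\label{bessel}
J_0(s)=\sqrt{2/\pi}\;s^{-1/2}\cos(s-\pi/4)+O(s^{-3/2});
\end{equation}
see \cite[Chapter VIII]{St}. Let $d^x(y)=|x-y|$. The pushforward $d^x_*\mu_R$ has density
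$$d^x_*\mu_R(t)=t\int\mu_R(x+te_\theta)\,d\theta=\frac{t}{2\pi}\int e^{ix\cdot\xi}J_0(t|\xi|)\hat\mu_R(\xi)\,d\xi .$$
For a bounded function $b$ on $Q_0\times\TT$ and $t\in\RR$, define
\begin{equation}\label{defu}
u_b(x,t)=\int_0^\infty\!\!\int e^{ir(t+x\cdot e_\theta)}\,b(x,\theta)\,\hat\mu(re_\theta)\,d\theta\;r^{1/2}\psi(r/R)\,dr,
\end{equation}
and write $u$ for the case $b\equiv1$. Inserting \eqref{bessel} and passing to polar coordinates, we get
$$|d^x_*\mu_R(t)|\lesssim t^{1/2}\big(|u(x,t)|+|u(x,-t)|\big)+t^{-1/2}R^{-3/2}\|\hat\mu_R\|_1 .$$
By Cauchy--Schwarz and \eqref{energy}, $R^{-3/2}\|\hat\mu_R\|_1\lesssim R^{(1-\alpha)/2}\le R^{-1/8}$. Hence
\begin{equation}\label{reduce}
\|d^x_*\mu_R\|_{L^1[0,2]}\lesssim\|u(x,\cdot)\|_{L^1[-2,2]}+R^{-1/8}.
\end{equation}

For $A\ge1$, call a function $a$ on $\TT$ \emph{$A$-smooth} if $|a^{(k)}|\lesssim_k A^k$ for all $k\ge0$. A product of two $A$-smooth functions is $A$-smooth, and $\theta\mapsto\chi(z\cdot e_\theta^\perp)$ is $(1+|z|)$-smooth. Call a Borel function $b:Q_0\times\TT\to[0,1]$ \emph{thin} if, for every $x$,
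$$b(x,\cdot)\text{ is $R^{1/2}$-smooth}\qquad\text{and}\qquad\int b(x,\theta)\,d\theta\le 2R^{-18\delta}.$$
The first estimate says that any thin family of directions may be discarded. The second says that a suitable choice leaves a remainder which is small in $L^2$.

\begin{proposition}\label{bad}
If $b$ is thin, then
$$\int\|u_b(x,\cdot)\|_{L^1[-2,2]}\,d\mu(x)\lesssim R^{-\delta}.$$
\end{proposition}

\begin{proposition}\label{good}
There is a function $m$ such that $1-m$ is thin and
$$\int\|u_m(x,\cdot)\|_{L^2(\RR)}^2\,d\mu(x)\lesssim R^{-2\delta}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} from Propositions \ref{bad} and \ref{good}]
Since $u=u_m+u_{1-m}$, the two propositions, Cauchy--Schwarz and \eqref{reduce} give
$$\int\|d^x_*\mu_R\|_{L^1[0,2]}\,d\mu(x)\lesssim R^{-\delta}.$$
So for $\mu$-almost every $x$, the series $\sum_R d^x_*\mu_R$ converges in $L^1[0,2]$. It also converges weakly to $d^x_*\mu$, which is supported in $[0,\sqrt2]$. Therefore $d^x_*\mu$ is absolutely continuous. As $\nu\le\mu$, the probability measure $d^x_*\nu$ is absolutely continuous for $\nu$-almost every $x\in E$. It is supported on $\Delta_x(E)$, so $|\Delta_x(E)|>0$ for these $x$.
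\end{proof}

\section{Proof of Proposition \ref{bad}}\label{sec:bad}

We begin with an integration by parts, which will be used again in Section \ref{sec:inflate}.

\begin{lemma}\label{ibp}
Let $r\sim R$, $w\ge R^{-1}$ and $|z|\lesssim Rw^2$. Suppose that $a$ is $Rw$-smooth and that $|z\cdot e_\theta^\perp|\gtrsim R^\delta w$ on its support. Then
$$\int a(\theta)e^{irz\cdot e_\theta}d\theta=O(R^{-10}).$$
\end{lemma}

\begin{proof}
Put $A=Rw$ and $\phi(\theta)=rz\cdot e_\theta$. On the support of $a$ we have $|\phi'|\gtrsim R^\delta A$, and $|\phi^{(k+1)}|\lesssim A^2\lesssim A^k|\phi'|$ for $k\ge1$. Hence, on that set,
$$|(1/\phi')^{(k)}|\lesssim_k A^k/|\phi'|\lesssim R^{-\delta}A^{k-1}\qquad(k\ge0).$$
Integration by parts replaces $a$ by $i(a/\phi')'$. This is $R^{-\delta}$ times an $A$-smooth function, and its support is no larger. Repeat $\lceil10/\delta\rceil$ times.
\end{proof}

Let $v=R^{\delta-1/2}$, and let
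$$F(x,\theta)=v^{-1}\int\chi\big((x-y)\cdot e_\theta^\perp/v\big)\,d\mu(y)$$
be the normalized mass of the strip of width about $v$ through $x$ in direction $e_\theta$.

\begin{lemma}\label{strip}
If $b$ is thin and $x\in Q_0$, then
$$\|u_b(x,\cdot)\|_{L^1[-2,2]}\lesssim R^\delta\int b(x,\theta)F(x,\theta)\,d\theta+R^{-8}.$$
\end{lemma}

\begin{proof}
Write out $\hat\mu$ in \eqref{defu}. With $z=x-y$,
$$u_b(x,t)=\int\!\!\int_0^\infty\!\!\int e^{ir(t+z\cdot e_\theta)}b(x,\theta)\,d\theta\;r^{1/2}\psi(r/R)\,dr\,d\mu(y).$$
By Lemma \ref{ibp} with $w=R^{-1/2}$, inserting the factor $\chi(z\cdot e_\theta^\perp/v)$ changes this by $O(R^{-8})$. After inserting it, integrate in $r$ first. This produces $R^{3/2}\Psi(R(t+z\cdot e_\theta))$ for a fixed Schwartz function $\Psi$, and the $L^1(dt)$ norm of that expression is $\lesssim R^{1/2}=R^\delta v^{-1}$. Now integrate in $\theta$ and $y$.
\end{proof}

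As in \cite{O}, we control $F$ through the orthogonal projections of $\mu$. Only their $L^2$ norms are needed.

\begin{proof}[Proof of Proposition \ref{bad}]
Let $p_\theta$ be the pushforward of $\mu$ under $y\mapsto y\cdot e_\theta^\perp$, so that $\hat p_\theta(s)=\hat\mu(se_\theta^\perp)$. For $M\ge1$, summing \eqref{energy} over dyadic annuli gives
\begin{equation}\label{proj}
\int\!\!\int_{|s|>M}|\hat p_\theta(s)|^2\,ds\,d\theta=2\int_{|\xi|>M}\frac{|\hat\mu(\xi)|^2}{|\xi|}\,d\xi\lesssim M^{1-\alpha}\le M^{-1/4}.
\end{equation}
In particular $p_\theta\in L^2(\RR)$ for almost every $\theta$, and $\int\|p_\theta\|_2^2\,d\theta\lesssim1$.

We have $F(x,\theta)=F_\theta(x\cdot e_\theta^\perp)$, where $F_\theta=p_\theta*v^{-1}\chi(\cdot/v)$ satisfies $|\hat F_\theta|\lesssim|\hat p_\theta|\lesssim1$. Split $F_\theta=L_\theta+H_\theta$ into the frequencies $|s|\le M$ and $|s|>M$. Then $|L_\theta|\lesssim M$, and $\int\|H_\theta\|_2^2\,d\theta\lesssim M^{-1/4}$ by \eqref{proj}. Since $b$ is thin,
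$$\iint bF\,d\theta\,d\mu\lesssim MR^{-18\delta}+\iint|H_\theta(s)|\,p_\theta(s)\,ds\,d\theta\lesssim MR^{-18\delta}+M^{-1/8}.$$
For $M=R^{16\delta}$ this is $O(R^{-2\delta})$, and Lemma \ref{strip} completes the proof.
\end{proof}

\section{Ball inflation}\label{sec:inflate}

In this section and the next, a \emph{scale} is a power of $2$ in $[R^{-1},1]$, and sums over $s$ run over scales. Note that $R^{-1/2}$ is a scale. An \emph{$s$-square} is a half-open dyadic square of side $s$ in $Q_0$. We write $Q_s(x)$ for the one containing $x$, and $3Q$ for the concentric triple of $Q$. Define
$$D_x(s)=\frac{\mu(3Q_s(x))}{s},\qquad\Gamma_x(w,l)=\frac{1}{D_x(w)}\sum_{w\le s\le l}D_x(s).$$
Since $\Gamma_x(w,l)$ depends only on the square $q=Q_w(x)$, we also denote it by $\Gamma_q(w,l)$. By \eqref{frostman}, there is a constant $C_0\ge1$ with
\begin{equation}\label{density}
s\le D_x(s)\le C_0s^{1/4}.
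\end{equation}
The sets $3Q_s(x)$ increase with $s$, and $|x-y|\ge s$ when $y\notin3Q_s(x)$. So for scales $w\le l$ and $0<\beta\le1$,
\begin{equation}\label{potential}
\int_{3Q_l(x)}\frac{d\mu(y)}{(w+|x-y|)^\beta}\le2\sum_{w\le s\le l}s^{1-\beta}D_x(s).
\end{equation}

\begin{lemma}\label{inflate}
Let $w\le l$ be scales with $l\le4Rw^2$, and let $Q$ be an $l$-square. To each $w$-square $q\subset Q$ one can assign an $(l/w)$-smooth function $m_q:\TT\to[0,1]$, with $\int(1-m_q)\le R^{-18\delta}$, so that the following holds. Suppose that $r\sim R$, $h\in L^2(\mu)$ and
$$V_q(\theta)=\int_qh(x)\,a_x(\theta)\,e^{irx\cdot e_\theta}d\mu(x),$$
where the functions $a_x$ are $Rw$-smooth. Then
$$\Big\|\sum_{q\subset Q}m_qV_q\Big\|_2^2\lesssim R^{19\delta}\sum_{q\subset Q}\Gamma_q(w,l)\|V_q\|_2^2+R^{-10}\int_Q|h|^2d\mu .$$
\end{lemma}

\begin{proof}
Two squares will interact only at angles near the direction of the line joining them. We let $m_q$ remove the angles at which $q$ interacts with much more mass than average.

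Let $c_q$ be the center of $q$. For $w$-squares $q,q'\subset Q$, put
$$\tau_{qq'}(\theta)=\frac{(c_q-c_{q'})\cdot e_\theta^\perp}{2R^\delta w},\qquad N_q(\theta)=\sum_{q':\,|\tau_{qq'}(\theta)|\le3}\mu(3q').$$
The set where $|\tau_{qq'}|\le3$ has measure $\lesssim R^\delta w/(w+|c_q-c_{q'}|)$. The squares $3q'$ lie in $3Q$ and have bounded overlap. So \eqref{potential} with $\beta=1$ gives
$$\int N_q\,d\theta\lesssim R^\delta w\int_{3Q}\frac{d\mu(y)}{w+|c_q-y|}\lesssim R^\delta\,\Gamma_q(w,l)\,\mu(3q).$$
Let $G_q=\{\theta:N_q(\theta)\le R^{18\delta}\int N_q\}$. Its complement has measure at most $R^{-18\delta}$, by Markov's inequality. Let $m_q$ be the convolution of $1_{G_q}$ with a standard nonnegative bump of integral $1$ supported in $[-w/l,w/l]$. Then $m_q$ is $(l/w)$-smooth and $\int(1-m_q)\le R^{-18\delta}$. If $m_q(\theta)\ne0$, then $\theta$ is within $w/l$ of a point of $G_q$, and each $\tau_{qq'}$ changes by at most $1$ over that distance. Hence
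\begin{equation}\label{light}
\sum_{q':\,|\tau_{qq'}(\theta)|\le2}\frac{\mu(3q')}{\mu(3q)}\lesssim R^{19\delta}\,\Gamma_q(w,l)\qquad\text{whenever }m_q(\theta)\ne0 .
\end{equation}

Now expand the square:
$$\Big\|\sum_qm_qV_q\Big\|_2^2=\sum_{q,q'}\int_q\!\int_{q'}h(x)\overline{h(y)}\int m_qm_{q'}a_x\overline{a_y}\,e^{ir(x-y)\cdot e_\theta}d\theta\,d\mu(y)\,d\mu(x).$$
The functions $m_q$, $m_{q'}$ and $\chi(\tau_{qq'})$ are $Rw$-smooth, because $l/w\le4Rw$. For $x\in q$ and $y\in q'$ we have $|x-y|\lesssim Rw^2$, and on the support of $1-\chi(\tau_{qq'})$,
$$|(x-y)\cdot e_\theta^\perp|\ge2R^\delta w-\sqrt2\,w\ge R^\delta w/2 .$$
By Lemma \ref{ibp}, we may therefore insert $\chi(\tau_{qq'})$ into the inner integral, with a total error $\lesssim R^{-10}(\int_Q|h|\,d\mu)^2\lesssim R^{-10}\int_Q|h|^2d\mu$. The inserted factor does not depend on $x$ or $y$, so the resulting sum is
$$\int\sum_{q,q'}\chi(\tau_{qq'})\,m_qV_q\,\overline{m_{q'}V_{q'}}\,d\theta .$$
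Apply the inequality
$$2|m_qV_q|\,|m_{q'}V_{q'}|\le\frac{\mu(3q')}{\mu(3q)}|m_qV_q|^2+\frac{\mu(3q)}{\mu(3q')}|m_{q'}V_{q'}|^2 .$$
The two terms contribute equally by symmetry, and \eqref{light} gives the result.
\end{proof}

\section{Proof of Proposition \ref{good}}\label{sec:good}

Here is the correct form of \eqref{wish}.

\begin{proposition}\label{ext}
There is a function $m$ such that $1-m$ is thin and, for all $r\sim R$ and $g\in L^2(\TT)$,
$$\int\Big|\int e^{irx\cdot e_\theta}m(x,\theta)g(\theta)\,d\theta\Big|^2d\mu(x)\lesssim R^{-3/4+39\delta}\|g\|_2^2 .$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{good} from Proposition \ref{ext}]
By Plancherel in $t$,
$$\|u_m(x,\cdot)\|_2^2=2\pi\int_0^\infty\Big|\int e^{irx\cdot e_\theta}m(x,\theta)\hat\mu(re_\theta)\,d\theta\Big|^2\psi(r/R)^2\,r\,dr .$$
Integrate in $x$ and apply Proposition \ref{ext} for each $r$. By \eqref{energy}, the result is
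\[\lesssim R^{-3/4+39\delta}\int_{|\xi|\le2R}|\hat\mu|^2\lesssim R^{5/4-\alpha+39\delta}=R^{-2\delta}.\qedhere\]
\end{proof}

The next lemma is the stopping rule. The three factors in \eqref{cost} will be the costs of the two inflations and of the estimate inside a $w$-square.

\begin{lemma}\label{scales}
For each $x\in Q_0$ there are scales $w\le R^{-1/2}\le l$, depending only on $Q_{1/R}(x)$, such that $l\le4Rw^2$ and
\begin{equation}\label{cost}
\Gamma_x(l,1)\cdot\Gamma_x(w,l)\cdot\sum_{s\le w}s^{1/2}D_x(s)\lesssim R^{-1/4}(\log R)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $D=D_x$. Let $\rho$ maximize $s^{1/2}D(s)$ among the scales $s\le R^{-1/2}$, and put
$$\lambda=C_0^{-1}R^{1/4}\rho^{1/2}D(\rho).$$
Call a scale $s$ \emph{dense} if $D(s)\ge\lambda$. We first find a dense scale on each side of $R^{-1/2}$.

Let $l_0=R^{1/2}\rho\in[R^{-1/2},1]$. Using both halves of \eqref{density} and $\rho\ge R^{-1}$, we get
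$$D(l_0)\ge R^{1/2}\rho\ge R^{1/4}\rho^{3/4}\ge\lambda .$$
Let $w_0$ be the largest scale not exceeding $R^{-1/4}\rho^{1/2}$. Then $\rho\le w_0\le R^{-1/2}$ and $l_0\le4Rw_0^2$. Since $sD(s)$ is nondecreasing,
$$D(w_0)\ge\rho D(\rho)/w_0\ge R^{1/4}\rho^{1/2}D(\rho)\ge\lambda .$$

Now let $w$ be the largest dense scale $\le R^{-1/2}$, and let $l$ be the smallest dense scale $\ge R^{-1/2}$. Then $l\le l_0\le4Rw_0^2\le4Rw^2$. No scale strictly between $w$ and $l$ is dense, so $D\le\max(D(w),D(l))$ on $[w,l]$. Also $\sum_sD(s)\lesssim1$ by \eqref{density}. Hence
$$\Gamma_x(l,1)\,\Gamma_x(w,l)\lesssim\frac{1}{D(l)}\cdot\frac{\max(D(w),D(l))\log R}{D(w)}\le\frac{\log R}{\lambda}.$$
By the choice of $\rho$, the third factor in \eqref{cost} is $\lesssim\lambda R^{-1/4}\log R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ext}]
Partition $Q_0$ into $O((\log R)^2)$ sets $X_{w,l}$ according to the scales given by Lemma \ref{scales}. It suffices to define $m$ on each of these sets, and to prove the estimate there with constant $R^{-3/4+38\delta}(\log R)^2$. So fix $w$ and $l$.

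Lemma \ref{inflate} applies to the pair of scales $(l,1)$, because $l\ge R^{-1/2}$. It gives a function $\tilde m_Q$ for each $l$-square $Q$. It also applies to the pair $(w,l)$, and gives a function $m_q$ for each $w$-square $q$. Set
$$m(x,\theta)=\tilde m_{Q_l(x)}(\theta)\,m_{Q_w(x)}(\theta)\qquad(x\in X_{w,l}).$$
Both factors are $R^{1/2}$-smooth, since $1/l\le R^{1/2}$ and $l/w\le2(Rl)^{1/2}\le2R^{1/2}$. Also $\int(1-m)\,d\theta\le2R^{-18\delta}$. Thus $1-m$ is thin.

By duality, we have to show that if $h$ vanishes outside $X_{w,l}$ and $\int|h|^2d\mu=1$, then
$$V(\theta)=\int h(x)\,m(x,\theta)\,e^{irx\cdot e_\theta}d\mu(x)$$
satisfies $\|V\|_2^2\lesssim R^{-3/4+38\delta}(\log R)^2$. We can write
$$V=\sum_Q\tilde m_Q\tilde V_Q,\qquad\tilde V_Q=\sum_{q\subset Q}m_qV_q,\qquad V_q(\theta)=\int_qh(x)e^{irx\cdot e_\theta}d\mu(x).$$
Apply Lemma \ref{inflate} to the first sum, with $a_x=m_{Q_w(x)}$; this is $Rl$-smooth because $Rl\ge R^{1/2}$. Then apply it to the second sum, with $a_x=1$. Using $\Gamma_Q(l,1)\lesssim1/l\le R^{1/2}$ to collect the error terms, we get
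$$\|V\|_2^2\lesssim R^{38\delta}\sum_Q\sum_{q\subset Q}\Gamma_Q(l,1)\,\Gamma_q(w,l)\,\|V_q\|_2^2+R^{-8}.$$
Finally, use $|J_0(s)|\lesssim(1+s)^{-1/2}$, then $2|h(x)h(y)|\le|h(x)|^2+|h(y)|^2$, and then \eqref{potential} with $\beta=1/2$:
\begin{align*}
\|V_q\|_2^2&=2\pi\int_q\!\int_qh(x)\overline{h(y)}\,J_0(r|x-y|)\,d\mu(y)\,d\mu(x)\\
&\lesssim R^{-1/2}\int_q|h(x)|^2\int_q\frac{d\mu(y)}{(R^{-1}+|x-y|)^{1/2}}\,d\mu(x)\\
&\lesssim R^{-1/2}\int_q|h(x)|^2\sum_{s\le w}s^{1/2}D_x(s)\,d\mu(x).
\end{align*}
Since \eqref{cost} holds wherever $h(x)\ne0$, the last two displays give
\[\|V\|_2^2\lesssim R^{38\delta}\cdot R^{-1/2}\cdot R^{-1/4}(\log R)^2 .\qedhere\]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Other norms: proof of Theorem \ref{mainK}}\label{sec:norms}

We replace the circle of frequencies by the unit circle of the dual norm, parametrized by its normal direction. With this parametrization the strips, the cutoffs and the scales all stay the same.

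Multiplying the norm by a constant, we may assume that $\|z\|_K\le|z|$. Put
$$n(\theta)=\|e_\theta\|_K,\qquad\kappa=n+n'',\qquad\gamma(\theta)=n(\theta)e_\theta+n'(\theta)e_\theta^\perp .$$
The unit circle of the norm is the curve $e_\theta/n(\theta)$, and the curvature hypothesis says that $\kappa>0$. Since $n$ is the support function of the dual unit ball $K^*$, the curve $\gamma$ parametrizes $\partial K^*$. Moreover
\begin{equation}\label{tangent}
\gamma'(\theta)=\kappa(\theta)\,e_\theta^\perp .
\end{equation}
In the coordinates $\xi=r\gamma(\theta)$ we have $r=\|\xi\|_{K^*}\sim|\xi|$ and $d\xi=n\kappa\,r\,dr\,d\theta$. Define $\mu_R$ with $\|\xi\|_{K^*}$ in place of $|\xi|$, and let $d^x(y)=\|x-y\|_K$. Then
$$d^x_*\mu_R(t)=t\int\mu_R\big(x+te_\omega/n(\omega)\big)\,n(\omega)^{-2}\,d\omega .$$
The function $\omega\mapsto\gamma(\theta)\cdot e_\omega/n(\omega)$ has exactly two critical points, $\theta$ and $\theta+\pi$. Its values there are $\pm1$, and its second derivatives are $\mp\kappa(\theta)/n(\theta)$. Stationary phase (see \cite{H} or \cite[Chapter VIII]{St}) therefore gives the following substitute for \eqref{bessel}: uniformly in $\theta$ and $s>0$,
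$$\int e^{is\gamma(\theta)\cdot e_\omega/n(\omega)}\,n(\omega)^{-2}\,d\omega=B(\theta)\,s^{-1/2}\cos(s-\pi/4)+O(s^{-3/2}),$$
where $B=2(2\pi)^{1/2}n^{-3/2}\kappa^{-1/2}$. So \eqref{reduce} holds if we define
$$u_b(x,t)=\int_0^\infty\!\!\int e^{ir(t+x\cdot\gamma(\theta))}\,b(x,\theta)\,W(\theta)\,\hat\mu(r\gamma(\theta))\,d\theta\;r^{1/2}\psi(r/R)\,dr,$$
where $W=Bn\kappa$ is a fixed smooth function.

In Sections \ref{sec:bad}--\ref{sec:good}, replace $e_\theta$ by $\gamma(\theta)$ in every phase, and leave $e_\theta^\perp$ unchanged. The shape of the circle was used in only two places.
\begin{enumerate}
\item In Lemma \ref{ibp}, the phase becomes $\phi=rz\cdot\gamma(\theta)$. By \eqref{tangent} we still have $|\phi'|\sim R|z\cdot e_\theta^\perp|$ and $|\phi^{(k)}|\lesssim_kR|z|$, which is all that the proof needs.
\item In the estimate for $\|V_q\|_2$, we need $|\int e^{iz\cdot\gamma(\theta)}d\theta|\lesssim(1+|z|)^{-1/2}$. This follows from van der Corput's lemma, because $\det(\gamma',\gamma'')=\kappa^2>0$.
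\end{enumerate}
The factor $W$ joins the amplitude in the proof of Lemma \ref{strip}, and Proposition \ref{ext} is applied to $g(\theta)=W(\theta)\hat\mu(r\gamma(\theta))$. Thus Propositions \ref{bad} and \ref{good} hold for the new $u_b$, and Theorem \ref{mainK} follows from them as in Section \ref{sec:setup}. \qed

\end{document}
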